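# Van der Waals energy and stress in three-dimensional inhomogeneous dissipative media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the van der Waals free energy and stress of a dissipative, dispersive medium without any spatial symmetry from the Maxwell stress in vacuum. The medium is diced into grains of size $a$, and the work of assembling them is evaluated as $a\to0$. For immersed bodies of any shape, the interaction converges to that of Lifshitz theory. Inside a continuously graded medium, where that theory diverges, we prove that the work consists of a bulk term, a square-gradient term of order $1/a$, and a finite term that depends only on the macroscopic permittivity and permeability. The stress of the finite term obeys the force balance without an anomaly.

---

Lifshitz [1] computed van der Waals (vdW) forces by averaging the Maxwell stress in the vacuum between two bodies. An absorbing medium has no comparably secure stress tensor, and Dzyaloshinskii, Lifshitz, and Pitaevskii (DLP) [2] needed diagrammatic methods to treat it. Zheng and Narayanaswamy [3] recovered the DLP pressure of a planar multilayer by opening a vacuum gap in it and computing the work done as the gap closes. Pitaevskii had considered this route but had not completed it [4]. Reference [3] and its sequel [5] deal with uniform plane layers, and the extension to finite objects is asserted in [3] without proof. Our goal is to derive, from vacuum stresses alone, the vdW energy and stress of media that vary in all three dimensions, either abruptly or continuously.

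Continuous variation is the harder case, because the DLP prescription fails there. The stress remains infinite after its bulk part has been removed [6], and it also diverges when the profile is approximated by ever thinner layers [7]. Cutoff-dependent gradient terms were found in planar profiles [8], and zeta regularization requires complicated counterterms [9]. Finite answers have been obtained by subtracting outgoing waves, WKB terms, or reference configurations in planar media [10–12]. In spherical media, Efrat and Leonhardt [13] found that their subtraction violates the force balance unless an anomalous pressure is added. All of these subtractions are postulated, and the removal of an infinity does not fix the finite part. Hörner *et al.* [14] therefore studied a model that needs no subtraction, a chain of scatterers, but with propagation confined to one dimension.

Here we solve such a model for the full Maxwell equations in three dimensions, for anisotropic magnetodielectrics of any finite contrast and at any temperature. After describing the method, we state three results: the limit of the interaction between bodies, Eq. (6); the expansion of the energy of a graded medium, Eq. (8), which is the main result; and the stress that follows from it, Eq. (11). We then apply them to (1) bodies in a uniform fluid, (2) a dilute graded medium, and (3) a slowly graded medium. Proofs are given in the supplemental information.

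We set $\hbar=c=k_B=\varepsilon_0=\mu_0=1$. The symbol $\sum_\xi$ stands for $T\sum'_{n\ge0}$ at $\xi=2\pi nT$, with half weight for $n=0$, and for $(2\pi)^{-1}\int_0^\infty d\xi$ at $T=0$. At the frequency $i\xi$, the permittivity and permeability of a reciprocal medium are real symmetric tensors, however strong the absorption. We collect them in the $6\times6$ matrix $m(x,\xi)=\mathrm{diag}(\varepsilon,\mu)$ and put $\chi=m-1$. We assume that $\chi$ vanishes outside a fixed ball, is continuous in $\xi$ and at almost every $x$, and satisfies

$$0<m_-\le m\le m_+,\qquad |\chi|\le C(1+\xi)^{-2}. \tag{1}$$

The medium is called *smooth in* an open set $\Omega$ if every $x$-derivative of $\chi$ obeys a decay bound of the same form on compact subsets of $\Omega$. There may be interfaces, edges, and corners outside $\Omega$.

A polarization source $P$ produces the field $(E,H)=-KP$ in vacuum and $-GP$ in the medium, where

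$$K=\frac{\xi}{\xi+M},\qquad M=\begin{pmatrix}0&-\nabla\times\\ \nabla\times&0\end{pmatrix},\qquad G=(1+K\chi)^{-1}K. \tag{2}$$

In Fourier space $K(k,\xi)=[\xi^2+kk^{T}-\xi M(k)]/(\xi^2+k^2)$, with $kk^T$ in both diagonal blocks. This formula also covers $\xi=0$. Of a Green's matrix $g$ at coincident points, we retain only the symmetric parts $g^e,g^h$ of the diagonal blocks, and we define

$$s_{ij}[g]=\delta_{ij}\,\mathrm{tr}(gm)-2(g^e\varepsilon+g^h\mu)_{ij}. \tag{3}$$

At a point *in vacuum*, fluctuational electrodynamics gives the mean Maxwell stress as $\sum_\xi s_{ij}[(G-K)(x,x)]$, up to a uniform pressure [1,3]. This is our only assumption about stresses. Inside matter, Eq. (3) is so far just notation.

We now dice the medium. Let $Y=-Y$ be a compact set of positive volume in the open unit cube $Q$ centered at the origin. At each lattice point $x_j=aj$, $j\in\mathbb Z^3$, place a grain $x_j+aY$ made of the material $m(x_j)$, and leave the rest of space empty. Every grain is surrounded by vacuum, so the force on it is a flux of the vacuum stress. The work done against these forces in bringing the grains together from infinity is

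$$U_a[\chi]=\sum_\xi\ln\det(1+\alpha V),\qquad \alpha=(1+\chi K_s)^{-1}\chi . \tag{4}$$

Here $K_s$ is the part of $K$ that acts within single grains, and $V$ is the part that connects different grains. Equation (4) is the known scattering formula [15,16], and it is finite as it stands.

The macroscopic response of the array is given by the usual cell problem [17],

$$\bar m(x)=1+\int_Y\chi(x)\,[1+\Gamma\chi(x)]^{-1}\mathbf 1\,dy . \tag{5}$$

In this formula $\Gamma$ is the projection onto gradients of periodic functions, restricted to $Y$, and $\mathbf 1$ is the constant unit matrix. The medium $\bar m$ again satisfies Eq. (1).

Consider first two bodies, described by changes $\chi_1,\chi_2$ of the background $\chi$ on disjoint compact sets. All four resulting media are to satisfy the assumptions above, and none of them need be smooth. Then

$$\lim_{a\to0}\big(U_a[\chi+\chi_1+\chi_2]-U_a[\chi+\chi_1]-U_a[\chi+\chi_2]+U_a[\chi]\big)=\bar U_{12}, \tag{6}$$

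where

$$U_{12}=\sum_\xi\ln\det(1-\mathcal T_1G\,\mathcal T_2G),\qquad \mathcal T_i=(1+\chi_iG)^{-1}\chi_i .$$

Here $G$ belongs to the background, and the bar means that each of the four media is replaced by its macroscopic counterpart. The scattering formula thus holds in an absorbing, inhomogeneous background as a consequence of its validity in vacuum.

For a graded medium we need the Green's function at coincident points. Let $m$ be smooth in $\Omega$. Take a smooth, even, compactly supported $\rho$ with $\int\rho=1$, and put $\rho_\ell(r)=\ell^{-3}\rho(r/\ell)$. At each frequency the retained blocks satisfy

$$\int G(x,y)\,\rho_\ell(y-x)\,dy=\frac{c_3(x)}{\ell^3}+\frac{c_1(x)}{\ell}+g^{\rm tot}(x)+o(1) \tag{7}$$

in $L^2_{\rm loc}(\Omega)$ as $\ell\to0$. There is no logarithm, and $g^{\rm tot}$ does not depend on $\rho$. We define $g[m](x)$ as $g^{\rm tot}(x)$ minus its value in the infinite uniform medium of material $m(x)$.

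Now change the medium inside a compact part of $\Omega$, along a piecewise $C^1$ path $m_t$. The bounds above are to hold uniformly in $t$, and the decay bounds are to hold for $\partial_tm_t$ as well. Writing $\Delta$ for the difference between the ends of the path, we find as $a\to0$

$$\boxed{\;\Delta U_a=\Delta\Big[a^3\sum_j u_a\big(m(x_j)\big)\Big]+\frac{\Delta S_Y}{a}+\Delta\,\mathcal U[\bar m]+o(1).\;} \tag{8}$$

The function $u_a$ is the energy per unit volume of the infinite uniform array. The functional $S_Y$ is the volume integral, summed over $\xi$, of a quadratic form in $\nabla m$. Its coefficients depend only on $Y$ and the local value of $m$. The last term is independent of the path and is determined by

$$\delta\,\mathcal U[m]=\sum_\xi\int\mathrm{tr}\big(g[m]\,\delta m\big)\,dx , \tag{9}$$

where the frequency sum converges absolutely. If the medium is smooth everywhere, the path can start from vacuum, and Eq. (8) gives the total energy.

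The divergences of Lifshitz theory are therefore accounted for by two local material properties, a bulk free energy and a gradient stiffness. The remainder depends on the shape of the grains only through $\bar m$. The gaps can be closed afterwards by taking for $Y$ a cube that grows to fill $Q$. In that limit $\bar m\to m$, $\bar U_{12}\to U_{12}$, and $\Delta\mathcal U[\bar m]\to\Delta\mathcal U[m]$.

The stress follows from the energy. At every frequency, in the sense of distributions on $\Omega$,

$$\partial_j s_{ij}[g]=\mathrm{tr}(g\,\partial_i m). \tag{10}$$

This is the classical force balance, with no anomalous term. At high frequency $s_{ij}[g]=\xi\,\tau_{ij}(\chi)+O(\xi^{-3})$, where $\tau_{ij}$ is a linear second-order differential operator with constant coefficients. It satisfies $\partial_j\tau_{ij}\equiv0$ and so exerts no force. For isotropic media, $\tau_{ij}=(\delta_{ij}\nabla^2-\partial_i\partial_j)(\varepsilon+\mu)/6\pi$. The stress

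$$\sigma_{ij}=\sum_\xi\big(s_{ij}[g]-\xi\,\tau_{ij}\big)\quad\text{is finite, and}\quad \delta\,\mathcal U=\int\sigma_{ij}\,\partial_jv_i\,dx \tag{11}$$

for every displacement $\delta m=-v\cdot\nabla m$ with $v\in C_c^\infty(\Omega)$. The Minkowski form of Eq. (3) is thereby derived inside a graded absorbing medium.

*Example 1: Body–Fluid–Body* – Where $m$ is locally uniform, $\tau_{ij}$ vanishes and $g$ is the scattered Green's function at coincident points. There $\sigma$ is exactly the DLP tensor. Enclose body 1, but not body 2, in a surface on and within which the background is uniform. The force on body 1 derived from $U_{12}$ is

$$-\nabla_1U_{12}=\oint\big(\sigma^{(12)}-\sigma^{(1)}\big)\cdot\hat n\,dA , \tag{12}$$

where the superscripts list the bodies present. This is the extension to finite objects anticipated in Ref. [3].

A film of thickness $d$ between half-spaces $L$ and $R$ is a limit of finite samples, and $\sigma$ is continuous in this limit. The standard evaluation of the DLP tensor [2] then returns the result of Ref. [3],

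$$\sigma_{zz}=\frac1\pi\sum_\xi\int_0^\infty k_z\,k\,dk\sum_{p=\rm TE,TM}\frac{r^p_Lr^p_Re^{-2k_zd}}{1-r^p_Lr^p_Re^{-2k_zd}} . \tag{13}$$

Here $k_z=(k^2+\varepsilon\mu\xi^2)^{1/2}$ in the film, and $r^p_{L,R}$ are the Fresnel coefficients seen from inside it.

*Example 2: Dilute Graded Medium* – Let $\mu=1$ and let $\varepsilon=1+\chi_e$ be a scalar. To second order in $\chi_e$, Eq. (4) is a pair sum $-\frac12\sum_\xi\sum_{j\ne l}w_{j-l}\chi_e(x_j)\chi_e(x_l)$. Removing the bulk term leaves $\frac14\sum_\xi\sum_{j\ne l}w_{j-l}[\chi_e(x_j)-\chi_e(x_l)]^2$. The coefficient of $1/a$ involves only the static kernel, whose electric block has $\mathrm{tr}\,K(r)^2=3/(8\pi^2r^6)$. To this order,

$$S_Y=\frac{3}{32\pi^2}\sum_\xi\sum_{j\neq0}\int_Y\!\int_Y\frac{dy\,dy'}{|j+y-y'|^6}\int(j\cdot\nabla\chi_e)^2\,dx . \tag{14}$$

This is positive, and it grows without bound as the gaps close. The $1/a$ term is therefore really present, and the macroscopic permittivity does not determine it.

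*Example 3: Slowly Graded Medium* – Let $\varepsilon$ and $\mu$ be smooth scalar functions of $x/\Lambda$, with any contrast. As $\Lambda\to\infty$,

$$\mathcal U=-\frac1{96\pi}\sum_\xi\xi\int\sqrt{\varepsilon\mu}\,\Big(11|\nabla\ln\varepsilon|^2+11|\nabla\ln\mu|^2+10\,\nabla\ln\varepsilon\cdot\nabla\ln\mu\Big)dx+O(1). \tag{15}$$

The explicit term is proportional to $\Lambda$, and at $T=0$ the error is $O(\Lambda^{-1}\ln\Lambda)$. In planar geometry, the normal stress of this term equals the finite part of a contribution that Ref. [10] subtracts in full. Equation (8) shows that it belongs to the part of the energy that is independent of the grain shape.

We have obtained the vdW energy and stress of inhomogeneous dissipative media in three dimensions without postulating a stress tensor in matter or a subtraction rule. The derivation assumes thermal equilibrium, local response, inversion-symmetric grains, and a finite static permittivity, which excludes dc conductors. The variations exchange material without compressing it, so electrostriction is not included. The self-energy of a sharp interface is not treated.

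Several ideas used here come from other fields. The absence of logarithms and anomalies is the mechanism behind the Kontsevich–Vishik trace in odd dimensions [18]. Regularized determinants are known to arise as constant terms of lattice determinants on flat tori [19]. We also use two-scale convergence [20] and a factorization due to Eyre and Milton [21].

**References**

[1] E. M. Lifshitz, Sov. Phys. JETP **2**, 73 (1956).
[2] I. E. Dzyaloshinskii, E. M. Lifshitz, and L. P. Pitaevskii, Adv. Phys. **10**, 165 (1961).
[3] Y. Zheng and A. Narayanaswamy, arXiv:1011.5433.
[4] L. P. Pitaevskii, arXiv:1011.5591.
[5] A. Narayanaswamy and Y. Zheng, Phys. Rev. A **88**, 012502 (2013).
[6] T. G. Philbin, C. Xiong, and U. Leonhardt, arXiv:0909.2998.
[7] W. M. R. Simpson, S. A. R. Horsley, and U. Leonhardt, Phys. Rev. A **87**, 043806 (2013).
[8] R. Podgornik and V. A. Parsegian, J. Chem. Phys. **121**, 7467 (2004).
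[9] M. Bordag, K. Kirsten, and D. V. Vassilevich, J. Phys. A **31**, 2381 (1998).
[10] I. Griniasty and U. Leonhardt, arXiv:1703.02211.
[11] P. Parashar *et al.*, arXiv:1804.04045.
[12] Y. Li, K. A. Milton, X. Guo, G. Kennedy, and S. A. Fulling, Phys. Rev. D **99**, 125004 (2019).
[13] I. Y. Efrat and U. Leonhardt, arXiv:2109.08092.
[14] H. Hörner, L. M. Rachbauer, S. Rotter, and U. Leonhardt, arXiv:2310.12356.
[15] O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006); S. J. Rahi *et al.*, Phys. Rev. D **80**, 085021 (2009).
[16] M. Krüger, G. Bimonte, T. Emig, and M. Kardar, Phys. Rev. B **86**, 115423 (2012).
[17] G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).
[18] M. Kontsevich and S. Vishik, arXiv:hep-th/9406140.
[19] G. Chinta, J. Jorgenson, and A. Karlsson, Nagoya Math. J. **198**, 121 (2010).
[20] G. Allaire, SIAM J. Math. Anal. **23**, 1482 (1992).
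[21] D. J. Eyre and G. W. Milton, Eur. Phys. J. Appl. Phys. **6**, 41 (1999).

---

# Supplemental information

We write $\int_k=\int d^3k/(2\pi)^3$, $\lambda=(k^2+\xi^2)^{1/2}$, $e_k=e^{ik\cdot x}$, and $D=-i\nabla$. Constants are independent of $a\le1$, $k$, $\xi$, and $t$, but may depend on $Y$. The frequency in $K$ can be varied while $\chi$ is held fixed. Derivatives and parities in $\xi$ are always meant in this sense.

## I. Justification for Eq. (4)

Since $M$ is anti-Hermitian, $2K-1$ is unitary. Let $\mathcal K$ be any operator with $\|2\mathcal K-1\|\le1$, for example the compression of $K$ to a subspace. Then [21]

$$1+\chi\mathcal K=(1+\chi/2)\big[1+(m-1)(m+1)^{-1}(2\mathcal K-1)\big]. \tag{S1}$$

By a Neumann series, $1+\chi\mathcal K$ and likewise $1+\mathcal K\chi$ have inverses bounded in terms of $m_\pm$ alone. These inverses therefore converge strongly whenever $\chi$ and $\mathcal K$ do.

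For $v\in C_c^\infty$, let $L$ act on both $E$ and $H$ as the Lie derivative, $(LE)_j=v\cdot\nabla E_j+E_i\partial_jv_i$. The Lie derivative commutes with the exterior derivative, which gives $ML+L^\dagger M=0$. The operator $\Theta[m]=mL+L^\dagger m$ is multiplication by a symmetric matrix, and direct evaluation gives

$$\mathrm{tr}(g\,\Theta[m])=-\mathrm{tr}(g\,v\cdot\nabla m)-s_{ij}[g]\,\partial_jv_i . \tag{S2}$$

For $\xi>0$ we have $G^{-1}=m+M/\xi$, so that $\Theta[m]=G^{-1}L+L^\dagger G^{-1}$. If $m$ is uniform near the support of $v$, it follows that

$$G\,\Theta[m]\,G=LG+GL^\dagger \tag{S3}$$

between test functions. The identity extends to $\xi=0$ by strong continuity.

For any arrangement of separated grains, the scattered Green's function is $-K\mathcal TK$, where $\mathcal T=(1+\chi K)^{-1}\chi=(1+\alpha V)^{-1}\alpha$. Let $v$ equal a constant vector $e$ near one grain and vanish near the others. Then $\Theta[1]$ is supported in vacuum. By Eqs. (S2) and (S3) with $m=1$, the force $\mathbf F$ on that grain obeys

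$$-e\cdot\mathbf F=\sum_\xi\int s_{ij}\partial_jv_i\,dx=\sum_\xi\mathrm{Tr}(\Theta[1]K\mathcal TK)=\sum_\xi\mathrm{Tr}\big[\mathcal T(LK+KL^\dagger)\big].$$

On the grains, $LK+KL^\dagger$ is the derivative of $V$ under a displacement of the chosen grain along $e$. The last expression is thus the derivative of Eq. (4). The operator $V$ has a smooth kernel, so it is trace class. It decays exponentially in $\xi$ and vanishes at infinite separation. This proves Eq. (4).

Since $1+\alpha V=(1+\chi K_s)^{-1}(1+\chi K)$, a change of material gives

$$\delta U_a=\sum_\xi\mathrm{Tr}\big[\delta\chi\,(G_a-G_s)\big], \tag{S4}$$

where $G_a$ is the Green's operator of the array and $G_s=(1+K_s\chi)^{-1}K_s$.

## II. Justification for the macroscopic limit

Let $\mathcal H=L^2(Y;\mathbb C^6)$. A field on the grains is an $\mathcal H$-valued function of $x_j$, namely $y\mapsto(E,H)(x_j+ay)$. We regard it as an element of $L^2(\mathbb R^3;\mathcal H)$ that is constant on each cell. Functions of $x$ are sampled at the lattice points in the same way.

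Define $\iota_q:\mathbb C^6\to\mathcal H$ as multiplication by $e^{iq\cdot y}$, and put $\iota=\iota_0$. Expanding a Bloch wave in plane waves shows that $K$, restricted to the grains, is the Fourier multiplier

$$K_a(k)=\kappa(ak,a\xi),\qquad \kappa(q,\zeta)=\sum_{\gamma\in2\pi\mathbb Z^3}\iota_{q+\gamma}\,K(q+\gamma,\zeta)\,\iota_{q+\gamma}^\dagger .$$

It is periodic, with Brillouin zone $\mathcal B_a=[-\pi/a,\pi/a]^3$, and $\|2\kappa-1\|\le1$. Let $J=\mathrm{diag}(1,-1)$, and let $\mathcal I$ be the inversion $y\to-y$. Both commute with $\chi(x)$, and

$$\kappa(q,-\zeta)=J\kappa(q,\zeta)J,\qquad\kappa(-q,-\zeta)=\mathcal I\kappa(q,\zeta)\mathcal I . \tag{S5}$$

To control traces, let $Z=(1-\nabla_y^2)^{-2}$ on the periodic cell. This is a trace-class map from $\mathcal H$ to $L^2(Q;\mathbb C^6)$. Put $\|X\|_Z=\inf\{\|X'\|:X=X'Z\}$. This norm dominates a multiple of the trace norm. Integration by parts shows that it is finite for kernels that are smooth near $Y\times Y$. A sequence that is bounded in $\|\cdot\|_Z$ and converges strongly also converges in trace norm, because $Z$ is the trace-norm limit of its products with finite-rank projections.

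For $k\in\mathcal B_a$ and all $p$,

$$\|\partial_\xi^lK_a\|\le C\lambda^{-l},\qquad\|\partial_k^\beta\partial_\xi^lK_a\|_Z\le C\lambda^{-|\beta|-l}\ \ (\beta\ne0),\qquad\|K_a(k+p)-K_a(k)\|_Z\le C. \tag{S6}$$

The first bound holds because $K$ is homogeneous of degree zero. For the others, split $K=\theta K+(1-\theta)K$, where the smooth cutoff $\theta(q,\zeta)$ equals 1 near the origin and is supported in the unit ball.

Within the zone, $\theta K$ contributes the single term $\iota_q\theta K\iota_q^\dagger$, which obeys the bounds. The part $(1-\theta)K$ is a smooth symbol of order zero. Away from $r=0$, its kernel $\tilde K(r,\zeta)$ and all its derivatives therefore decay rapidly in $(r,\zeta)$. It contributes $\sum_je^{-iq\cdot j}\tilde K(j+y-y',\zeta)$. The term $j=0$ is independent of $q$, and in all other terms the gaps keep $j+y-y'$ away from zero. This proves Eq. (S6).

The terms $\gamma\neq0$ of $\kappa$ sum to an operator that is smooth near $(q,\zeta)=0$ and equals $\Gamma$ there. Hence, for $\lambda\ne0$ and together with all $k$-derivatives,

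$$K_a(k)\to K_*(k)=\Gamma+\iota K(k,\xi)\iota^\dagger .$$

The sampled $\chi$ converges almost everywhere. By Eq. (S1), $G_a\to G_*=(1+K_*\chi)^{-1}K_*$ strongly, and so do the adjoints.

Put $A(x)=(1+\Gamma\chi)^{-1}\iota$, so that Eq. (5) reads $\bar\chi=\iota^\dagger\chi A$. The matrix $\bar m$ lies between the harmonic and arithmetic means of the materials in the cell [17], so it satisfies Eq. (1). From $(1+K_*\chi)A=\iota(1+K\bar\chi)$ and the resolvent identity, we get

$$G_*=(1+\Gamma\chi)^{-1}\Gamma+A\bar GA^\dagger,\qquad\delta\bar\chi=A^\dagger\,\delta\chi\,A, \tag{S7}$$

where $\bar G$ is the Green's operator of $\bar m$. The first term of $G_*$ is local in $x$.

As $Y$ fills $Q$, multiplication by its indicator function converges strongly to 1. The unrestricted $\Gamma$ annihilates constants. By Eq. (S1), $\bar m\to m$ pointwise and with uniform bounds. The same holds for its derivatives in $t$, and in $x\in\Omega$, since they are products of the same inverses with derivatives of $\chi$.

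## III. Derivation for Eq. (6)

Consider the medium $\chi+t_1\chi_1+t_2\chi_2$. By Eq. (S4), the combination in Eq. (6) equals

$$-\sum_\xi\int_0^1\!\!\int_0^1\mathrm{Tr}(\chi_1G_a\chi_2G_a)\,dt_1dt_2 . \tag{S8}$$

Choose $\eta\in C_c^\infty$ equal to 1 near body 1 and to 0 near body 2. The blocks of $G_a$ that connect the bodies coincide with those of

$$[[G_a,\eta],\eta]=(1+K_a\chi)^{-1}\Big([[K_a,\eta],\eta]-2[K_a,\eta]\,\mathcal T\,[K_a,\eta]\Big)(1+\chi K_a)^{-1}.$$

The commutators vanish within a cell. Points in different grains $j,l$ are at a distance of at least a constant times $a|j-l|$, and the vacuum kernel is $O(r^{-3})$ uniformly in $\xi$. With $r=|x-x'|$, the kernels of the single and double commutators are thus bounded by $C\min(r^{-2},r^{-3})$ and $C\min(r^{-1},r^{-3})$. They vanish unless $x$ or $x'$ lies in a fixed ball, and they converge pointwise for $x\ne x'$.

The second majorant is square integrable. The first defines an operator in the Schatten class $\mathfrak S_4$: its part with $r>1$ is square integrable, and the square of its part with $r<1$ has a compactly supported kernel of size $O(r^{-1})$. Apply dominated convergence to the integrals for $\mathrm{Tr}\,X^\dagger X$ and $\mathrm{Tr}(X^\dagger X)^2$. The double commutator then converges in Hilbert–Schmidt norm, and the single commutator converges in $\mathfrak S_4$.

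The other factors and their adjoints converge strongly. The connecting blocks of $G_a$ therefore converge in Hilbert–Schmidt norm, with a bound uniform in $\xi$ and $t_i$. The integrand in Eq. (S8) is $O((1+\xi)^{-4})$, so the limit may be taken under the sum and the integrals. By Eq. (S7), the trace tends to $\mathrm{Tr}(\partial_{t_1}\bar\chi\,\bar G\,\partial_{t_2}\bar\chi\,\bar G)$.

It remains to identify this limit. Label Green's operators by the bodies present, with $G^{(0)}$ for the background. Since $G^{(2)}=G^{(0)}-G^{(0)}\mathcal T_2G^{(0)}$,

$$U_{12}=\sum_\xi\ln\det\big[(1+\chi_1G^{(0)})^{-1}(1+\chi_1G^{(2)})\big], \tag{S9}$$

with the operators restricted to body 1. Its variation in $\chi_1$ is $\sum_\xi\mathrm{Tr}[\delta\chi_1(G^{(12)}-G^{(1)})]$. Its mixed variation is $-\sum_\xi\mathrm{Tr}(\delta\chi_1G^{(12)}\delta\chi_2G^{(12)})$. It vanishes when either body is absent, so integration over $t_1,t_2$ gives Eq. (6). The same commutator formula, with $K$ in place of $K_a$, shows that $\bar U_{12}\to U_{12}$ as the gaps close.

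## IV. Justification for existence of $g$ in Eq. (7)

We first compute the response to a localized plane wave. Let $\mathcal K$ be $K_a$, $K_*$, or $K$, and let $G$ be the corresponding Green's operator. All three obey Eq. (S6), with the ordinary matrix norm in the last case. For $\psi\in C_c^\infty(\Omega)$, define operator-valued functions of $(x,k)$ by

$$f_0=[1+\mathcal K(k)\chi]^{-1}\mathcal K(k)\,\psi,\qquad b_0=\psi-\chi f_0,$$

$$f_j=[1+\mathcal K(k)\chi]^{-1}\sum_{1\le|\beta|\le j}\frac{\partial_k^\beta\mathcal K(k)}{\beta!}\,D^\beta b_{j-|\beta|},\qquad b_j=-\chi f_j\quad(j\ge1).$$

These functions and their $x$-derivatives are $O(\lambda^{-j})$, in trace norm if $j\ge1$. Each $\xi$-derivative gains a factor $\lambda^{-1}$. On an open set where $\psi=1$, every term of $f_j$ with $j\ge1$ contains a derivative of $\chi$, and so carries a further factor $(1+\xi)^{-2}$.

Let $R_n(k,p)$ be $\mathcal K(k+p)$ minus its Taylor polynomial of degree $n-1$ in $p$. For $n\ge1$ we have $\|R_n\|_Z\le C(|p|/\lambda)^n$. For $|p|\le\lambda/2$ this is Taylor's theorem, and otherwise it follows term by term from Eq. (S6). Using $\mathcal K(D)e_kb=e_k\mathcal K(k+D)b$, the recursion gives

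$$\mathcal K(D)\,e_k\sum_{j<N}b_j=e_k\Big(\sum_{j<N}f_j+r_N\Big),\qquad r_N=\sum_{i<N}R_{N-i}(k,D)\,b_i .$$

Since $\sum b_j=\psi-\chi\sum f_j$, we obtain the exact formula

$$G(\psi e_k)=e_k\sum_{j<N}f_j+[1+\mathcal K(D)\chi]^{-1}e_kr_N,\qquad\|r_N\|_1\le C\lambda^{-N}. \tag{S10}$$

The norm is the trace norm of the map $h\mapsto r_Nh$ from $\mathcal H$ to $L^2(\mathbb R^3;\mathcal H)$.

To verify this bound, expand $b_i$ in a Fourier series on a large box and multiply by a cutoff. This gives $b_i=\sum_l\varphi_l(x)B_l$. The scalar functions $\varphi_l\in C_c^\infty$ have Sobolev norms that grow polynomially in $l$, while $\lambda^i\|B_l\|$ decays faster than any power. The map $h\mapsto R_n(k,D)\varphi_lh$ has $Z$-norm at most $C\lambda^{-n}\|\varphi_l\|_{H^{n+2}}$ as a map into $H^2(\mathbb R^3;\mathcal H)$. Sampling is bounded from $H^2$ to $L^2$ uniformly in $a$. Summation over $l$ proves the bound.

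Now take $\mathcal K=K$, and restrict $x$ to an open set where $\psi=1$. Estimates are in $L^2$ of this set, and only the diagonal blocks are kept. Put $F(x,k)=e_{-k}G(\psi e_k)$. Since $K(-k,\xi)=K(k,-\xi)=JK(k,\xi)J$, the function $f_j$ has parity $(-1)^j$ in $k$ and is even in $\xi$.

Let a circle indicate that $\xi$ is set to zero in the symbol but not in $\chi$. Let "ev" and "odd" refer to parity in $k$. Equation (S10) with $N=2$ and $N=4$, together with Taylor's theorem in $\xi$, gives

$$\|F^{\rm ev}-f_0-f_2\|\le C\min(\lambda^{-2},\lambda^{-4}),\qquad\|f_2-f_2^\circ\|\le C\min(k^{-2},\xi^2k^{-4}). \tag{S11}$$

At fixed $\xi$ it follows that $F^{\rm ev}=h_0+h_2+F_1$ with $F_1$ integrable in $k$. Here $h_0=f_0^\circ$ and $h_2=f_2^\circ+\frac12\xi^2(\partial_\xi^2f_0)^\circ$ are homogeneous in $k$ of degrees $0$ and $-2$. Similarly, $F^{\rm odd}=f_1^\circ+O(\min(|k|^{-1},|k|^{-3}))$, with $f_1^\circ$ homogeneous of degree $-1$.

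The left side of Eq. (7) is $\int_kF\,\hat\rho(\ell k)$, and $\hat\rho$ is even. The terms $h_0$ and $h_2$ give exact multiples of $\ell^{-3}$ and $\ell^{-1}$, and the rest tends to $g^{\rm tot}=\int_kF_1$. This proves Eq. (7). In a uniform medium $F$ is replaced by $f_0$. Taking symmetric parts, we therefore have

$$g=\int_k\big(F^{\rm ev}-f_0-f_2^\circ\big). \tag{S12}$$

Compact support of $\chi$ has not been used. By Eqs. (S1) and (S11), $g$ is continuous in $\xi\ge0$. It is also continuous when $m$ converges almost everywhere, and with all derivatives in $\Omega$, under uniform bounds.

By homogeneity, $\int_k(f_2-f_2^\circ)=\xi g_2(x)$. The local expression $g_2$ is the sum of a term linear in $\partial^2\chi$ and a term quadratic in $\partial\chi$, with coefficients smooth in $\chi$. Then

$$g=\xi g_2+O\big((1+\xi)^{-1}\big)\ \text{ at fixed }\chi,\qquad g=\xi g_2+O\big((1+\xi)^{-3}\big)\ \text{ under Eq. (1)}. \tag{S13}$$

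The first estimate follows from Eq. (S11). The second uses $N=6$ and the factor $(1+\xi)^{-2}$ in $f_4$. In particular, the sum in Eq. (9) converges absolutely.

We shall need a more general way of splitting the points. Let $W_\ell$ have a block-diagonal kernel $W_\ell(x+\ell z,x)=\ell^{-3}\Phi(x,z,\ell)$. Suppose that $\Phi$ is smooth, has compact support in $(x,z)\in\Omega\times\mathbb R^3$, and satisfies $\Phi(x,-z,-\ell)=\Phi(x,z,\ell)$. If $w(x)=\int\Phi(x,z,0)\,dz$ is symmetric, then

$$\mathrm{Tr}(GW_\ell)=\frac{C_3}{\ell^3}+\frac{C_1}\ell+\int\mathrm{tr}(g^{\rm tot}w)\,dx+o(1). \tag{S14}$$

Indeed, the trace is $\int dx\int_k\mathrm{tr}[F(x,k)\hat\Phi(x,\ell k,\ell)]$. Expand $\Phi=\sum_{i\le3}\ell^i\Phi_i+O(\ell^4)$, where $\Phi_i$ has parity $(-1)^i$ in $z$. The even terms $\Phi_0$ and $\Phi_2$ are handled as in Eq. (7). For odd $i$ we have $\hat\Phi_i(x,0)=0$, so pairing $\hat\Phi_i$ with $F^{\rm odd}$ gives a multiple of $\ell^{-2}$ plus $O(1)$. The remainder contributes $O(\ell)$. After multiplication by $\ell^i$, only $i=0$ leaves a constant term.

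## V. Derivation for Eqs. (8) and (9)

Put $\delta\chi=\partial_t\chi_t$, and choose $\psi=1$ near its support. Let $P_kh=\psi e_kh$, sampled on the lattice. The integral of $P_kP_k^\dagger$ over the zone is multiplication by $\psi^2$. Equation (S4) therefore becomes

$$\delta U_a=\sum_\xi\int_{k\in\mathcal B_a}\mathrm{tr}\big[P_k^\dagger\,\delta\chi\,(G_a-G_s)P_k\big].$$

Replacing $G_aP_k$ by $e_kf_0$ gives exactly the variation of the bulk term, with

$$u_a(m)=\sum_\xi\int_{k\in\mathcal B_a}\ln\det\big[(1+\chi K_s)^{-1}(1+\chi K_a(k))\big].$$

The remaining integrand is $n(k)=\mathrm{tr}[P_k^\dagger\delta\chi(G_aP_k-e_kf_0)]$, and only its even part contributes.

Put $n_i(k)=a^3\sum_j\mathrm{tr}(\delta\chi f_i)(x_j,k)$. By Eq. (S5), $n_i$ has parity $(-1)^i$ in $k$ and is even in $\xi$. This is where the inversion symmetry of the grains is used. As in Eq. (S11),

$$|n^{\rm ev}-n_2^\circ|\le\frac{C\min(\lambda^{-2},\lambda^{-4})}{(1+\xi)^2}+\frac{C\min(k^{-2},\xi^2k^{-4})}{(1+\xi)^4}. \tag{S15}$$

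The right side is independent of $a$, and its integral over $\mathbb R^3$ is $O((1+\xi)^{-3})$.

Consider first the subtracted term $n_2^\circ$. By scaling, $f_2^\circ(x,k)=a^2\phi(x,ak)$, where $\phi(x,q)=O(q^{-2})$ does not depend on $a$. A lattice sum of a smooth, compactly supported function equals its integral up to errors smaller than any power of $a$. Thus

$$\int_{k\in\mathcal B_a}n_2^\circ=\frac{\omega(\chi;\delta\chi)}a+O\Big(\frac a{(1+\xi)^4}\Big),\qquad\omega=\int dx\int_{q\in\mathcal B_1}\mathrm{tr}\big[\delta\chi\,\phi(x,q)\big].$$

The integrand of $\omega$ is local and contains exactly two derivatives of $\chi$.

Next let $a\to0$ in $n^{\rm ev}-n_2^\circ$ at fixed $k\neq0$. Each term of the Fourier series for $r_1$ converges strongly and is bounded in $\|\cdot\|_Z$. Hence $r_1$ converges in trace norm, and so does $f_2^\circ$. By Eq. (S10) with $N=1$, the functions $n$ and $n_2^\circ$ tend to the corresponding functions $n_*$ and $n_{*2}^\circ$ built from $K_*$. By Eq. (S15) and dominated convergence, also under $\sum_\xi$ and $\int dt$,

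$$\int_{k\in\mathcal B_a}(n^{\rm ev}-n_2^\circ)\ \longrightarrow\ \int_k(n_*^{\rm ev}-n_{*2}^\circ).$$

Because $n^\circ_{*2}$ is homogeneous of degree $-2$, this limit is the constant term of $\int_kn_*(k)\hat\rho(\ell k)$ as $\ell\to0$. Equation (S7) holds for $G_*$ and, with frozen coefficients, for $f_0$. For small $\ell$ it gives

$$\int_kn_*\,\hat\rho(\ell k)=\mathrm{Tr}(\bar GW_\ell)-\int dx\int_k\mathrm{tr}(\delta\bar\chi\,\bar f_0)\,\hat\rho(\ell k),$$

$$W_\ell(y,x)=\rho_\ell(y-x)\,A^\dagger(y)\,\delta\chi(x)\,A(x),$$

where $\bar f_0$ belongs to the medium $\bar m$. The kernel $W_\ell$ depends on the fields inside the grains, but Eq. (S14) applies to it with $w=A^\dagger\delta\chi A=\delta\bar m$. The second term is the corresponding expression for the uniform medium. The constant term is therefore $\int\mathrm{tr}(g[\bar m]\,\delta\bar m)\,dx$.

We have now proved Eq. (8), both at each frequency and after summation, with its last two terms written as integrals along the path. It remains to show that they depend only on the endpoints.

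For a medium that is smooth everywhere, define $S_Y=\sum_\xi\int_0^1\omega(t\chi;\chi)\,dt$. One integration by parts makes this the integral of a quadratic form in $\nabla\chi$. Since $U_a$ and the bulk term are independent of the path, so is the coefficient of $1/a$. Hence $\delta S_Y=\sum_\xi\omega$, frequency by frequency. Both sides are local, so this identity also holds for media that are smooth only in $\Omega$.

Around a closed path, $\Delta U_a$, the bulk term, and $\Delta S_Y$ all vanish. The integral of Eq. (9) along $\bar m_t$ must then vanish too. Let $Y$ fill $Q$. By Sec. II, the continuity of $g$, and Eq. (S13), that integral converges to the integral along $m_t$ itself. So Eq. (9) is an exact differential on all the media considered. The same limit along an open path gives $\Delta\mathcal U[\bar m]\to\Delta\mathcal U[m]$.

## VI. Derivation for Eqs. (10) and (11)

Let $\xi>0$ and $v\in C_c^\infty(\Omega)$. Let $\rho_\ell$ also denote convolution with $\rho_\ell$, which commutes with $M$. From $ML+L^\dagger M=0$,

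$$W_\ell\equiv G^{-1}\rho_\ell L+\rho_\ell L^\dagger G^{-1}=\rho_\ell\,\Theta[m]+[m,\rho_\ell]L .$$

The first form gives $\mathrm{Tr}(GW_\ell)=\mathrm{Tr}(\rho_\ell\Theta[1])$. This is a multiple of $\ell^{-3}$ and has no constant term. The second form satisfies the hypotheses of Eq. (S14), with

$$\Phi(x,z,0)=\rho(z)\,\Theta[m]+v\cdot\nabla_z\big[(z\cdot\nabla m)\,\rho(z)\big].$$

The last term integrates to zero in $z$, so $w=\Theta[m]$. Comparing constant terms gives $\int\mathrm{tr}(g^{\rm tot}\Theta[m])\,dx=0$.

This holds for every $\xi>0$ at fixed $m$. By scaling, the uniform-medium part of $g^{\rm tot}$ is exactly proportional to $\xi^3$, whereas $g=O(\xi)$ at large $\xi$. The two parts therefore satisfy the identity separately. Continuity extends it to $\xi=0$, and Eq. (S2) turns it into Eq. (10).

Dividing Eq. (10) by $\xi$ and letting $\xi\to\infty$ at fixed $m$ gives $\partial_js_{ij}[g_2]=\mathrm{tr}(g_2\partial_im)$. Define $\tau_{ij}$ as the part of $s_{ij}[g_2]$ that is linear in $\chi$. The right side is at least quadratic in $\chi$, so $\partial_j\tau_{ij}=0$. Under Eq. (1), $s_{ij}[g_2]-\tau_{ij}=O(\xi^{-4})$. With Eq. (S13), this shows that the summand in Eq. (11) is $O(\xi^{-3})$ in $L^2_{\rm loc}(\Omega)$. Inserting $\delta m=-v\cdot\nabla m$ in Eq. (9) and using Eq. (10) gives the virtual-work identity.

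## VII. Derivation for Eq. (12) in Example 1

Suppose that $m$ equals a constant $m_u$ near $x$. Let $G_u$ be the Green's operator of that uniform medium, and put $\chi'=m-m_u$. Then $G-G_u=-G_u\chi'G_u+G_u\chi'G\chi'G_u$. This has a smooth kernel near $(x,x)$, because $\chi'$ vanishes near $x$. By Eq. (7), its diagonal value is $g(x)$.

Translate body 1 along $e$ in Eq. (S9). In the frame of the body, $G^{(0)}$ and $G^{(2)}$ change at the rates $[e\cdot\nabla,G^{(0)}]$ and $[e\cdot\nabla,G^{(2)}]$. These have smooth kernels there, since $G_u$ is translation invariant. Choose $v=e$ near the body, with support inside the enclosing surface. Equations (S3) and (S2) give, as in Sec. I,

$$e\cdot\nabla_1U_{12}=-\sum_\xi\mathrm{Tr}\big[\Theta[m_u]\,(G^{(12)}-G^{(2)}-G^{(1)}+G^{(0)})\big]=\int\big(\sigma^{(12)}-\sigma^{(2)}-\sigma^{(1)}+\sigma^{(0)}\big)_{ij}\partial_jv_i\,dx .$$

By Eq. (10), $\sigma^{(2)}$ and $\sigma^{(0)}$ are divergence free throughout the support of $v$, so they drop out. The other two tensors are divergence free outside the body, and Gauss's theorem gives Eq. (12).

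## VIII. Derivation for Eq. (15) in Example 3

Dilating a profile by $\Lambda$ is equivalent to replacing $\xi$ by $\Lambda\xi$ in $K$. By Eq. (S13), the leading contribution to Eq. (9) comes from $\xi g_2$. The error in $\mathcal U$ is at most $C\sum_\xi(1+\xi)^{-2}(1+\Lambda\xi)^{-1}$, which gives the stated estimates.

The argument used for $S_Y$, with $\Lambda$ in place of $1/a$, shows that $\int\mathrm{tr}(g_2\delta m)\,dx$ is the variation of a square-gradient functional. By isotropy, this functional has the form

$$\int\big(c_{ee}|\nabla\varepsilon|^2+c_{eh}\nabla\varepsilon\cdot\nabla\mu+c_{hh}|\nabla\mu|^2\big)\,dx .$$

For a constant $\nu>0$, the substitution $\varepsilon\to\nu\varepsilon$, $\xi\to\xi/\sqrt\nu$ divides the electric block of $G$ by $\nu$ and leaves the magnetic block unchanged. It therefore preserves $\mathrm{tr}(g\,\delta m)$. Hence $\mathrm{tr}(g_2\delta m)$ is homogeneous of degree $\frac12$ in $\varepsilon$, and likewise in $\mu$. This fixes $c_{ee}$, $c_{eh}$, and $c_{hh}$ up to three constants, which can be computed at weak contrast.

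To first order in a scalar electric susceptibility $\chi_e\propto e^{ip\cdot x}$, the change of $G$ is $-K\chi K$. Thus $\mathrm{tr}\,g^{e,h}=-[\Pi_{e,h}(p)-\Pi_{e,h}(0)]\chi_e$, where

$$\Pi_e={\rm f.p.}\!\int_k\frac{3\xi^4+\xi^2(k^2+k'^2)+(k\cdot k')^2}{\lambda^2\lambda'^2},\qquad\Pi_h={\rm f.p.}\!\int_k\frac{-2\xi^2\,k\cdot k'}{\lambda^2\lambda'^2}.$$

Here $k'=k+p$, $\lambda'^2=k'^2+\xi^2$, and f.p. denotes the constant term with the cutoff $\hat\rho(\ell k)$. The finite parts for $\lambda^{-2}$ and $\lambda'^{-2}$ are both $-\xi/4\pi$. Those for $\lambda^2/\lambda'^2$ and $\lambda'^2/\lambda^2$ are both $-\xi p^2/4\pi$. Also,

$$I(p)=\int_k\frac1{\lambda^2\lambda'^2}=\frac{\arctan(p/2\xi)}{4\pi p}.$$

Substituting $2k\cdot k'=\lambda^2+\lambda'^2-2\xi^2-p^2$, we get

$$\Pi_e=\Big(2\xi^4+\xi^2p^2+\frac{p^4}4\Big)I+\frac{\xi p^2}{8\pi}=\frac{\xi^3}{4\pi}+\frac{11\,\xi p^2}{48\pi}+O(p^4),$$

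$$\Pi_h=\xi^2(2\xi^2+p^2)\,I+\frac{\xi^3}{2\pi}=\frac{3\xi^3}{4\pi}+\frac{5\,\xi p^2}{48\pi}+O(p^4).$$

Together with electric–magnetic duality, these give $c_{ee}=c_{hh}=-11/96\pi$ and $c_{eh}=-10/96\pi$ at $\varepsilon=\mu=1$. This proves Eq. (15). They also give $\tau_{ii}=\nabla^2(\varepsilon+\mu)/3\pi$. Isotropy and $\partial_j\tau_{ij}=0$ then determine the expression for $\tau_{ij}$ quoted in the text.

The coefficients can be checked against the planar calculation of Ref. [10]. Let $n=\sqrt{\varepsilon\mu}$, $\mathcal Z=\sqrt{\mu/\varepsilon}$, and $k_z=(k^2+n^2\xi^2)^{1/2}$, and let primes denote $z$-derivatives. The second-order term subtracted from $\sigma_{zz}$ in that work is, at each frequency,

$$-\frac1{8\pi}\int_0^{k_{\max}}\Big[\frac{(\mathcal Z'/\mathcal Z)^2}{k_z}+\frac{(n'/n)^2k^4}{k_z^5}\Big]k\,dk .$$

Its constant term as $k_{\max}\to\infty$ is

$$\frac{n\xi}{8\pi}\Big[\frac{\mathcal Z'^2}{\mathcal Z^2}+\frac83\frac{n'^2}{n^2}\Big]=\frac{n\xi}{96\pi}\Big[11\frac{\varepsilon'^2}{\varepsilon^2}+11\frac{\mu'^2}{\mu^2}+10\frac{\varepsilon'\mu'}{\varepsilon\mu}\Big].$$

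The normal stress of a planar square-gradient energy is minus its density, so this agrees with Eq. (15).
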